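# A direct proof of the embedding theorem for simple cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Wehrung proved that every simple conical commutative monoid has a unitary embedding into a simple, normally divisible, conical refinement monoid, and that cancellativity and separativity can be preserved. We give a short proof in which each refinement problem is solved by one explicit extension that is already simple. The given monoid is the degree zero part of this extension, and its cancellation laws pass to the extension automatically. The same construction settles the torsion-free case.

*Mathematics subject classification:* 06F20, 20M14.
*Key words and phrases:* simple cones; refinement; unitary extensions; graded monoids; divisibility.

## §0. Introduction.

Goodearl's Question 30 in [5] asks for an embedding of an arbitrary simple partially ordered abelian group into a simple Riesz group. Wehrung obtained one from the following result [8, Theorem 2.6 and Corollary 2.7], whose terms are defined below.

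**Main Theorem.** *Let $\mathbf C$ be one of three classes: cones, cancellative cones, separative cones.*

(a) *The simply $\mathbf C$-unitarily closed cones have refinement and are normally divisible.*

(b) *Each simple member of $\mathbf C$ has a unitary extension in $\mathbf C$ that is simple, has refinement and is normally divisible.*

Without simplicity, embeddings into refinement monoids go back to Grillet [6] and Dobbertin [4]. Unpublished work of Bergman, described in [8], adds divisibility and treats simple cones with an absorbing element. The difficulty in the simple case is that the entries of a freely adjoined refinement matrix need not be order-units.

The proof in [8] deals with this in three stages. Amalgamated sums first give a normally divisible refinement cone, in general not simple. Quotient arguments then restore cancellativity or separativity. Finally, a decomposition lemma and repeated divisions show that the order-units of such a cone, together with zero, still have refinement. The version by Ara and Goodearl [1], in terms of separated graphs, also passes to the order-units of a larger refinement monoid. Ortega, Perera and Rørdam [7, Theorem 3.4] justify this passage under a weaker divisibility hypothesis. For a recent application of the theorem, see [2, §7].

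Here the four entries are made order-units at the moment they are adjoined. This takes one formula, based on division with remainder (Lemma 2.1). We need no preliminary embedding theorem for non-simple cones, no amalgamation lemma, no separate quotient for each class, and no result about refinement monoids. Refinement and divisibility are obtained independently of each other.

The paper is arranged as follows.

— Section 1 gives the one construction of extensions that we use.

— Section 2 applies it to refinement and to division, and proves the Main Theorem (Theorem 2.4).

— Section 3 applies it once more, to obtain strong unitary embeddings. This covers the torsion-free theorem [8, Theorem 3.9].

Several ingredients are borrowed. The linear form on $2\times2$ matrices in Proposition 2.2, and the description of its non-negative kernel, occur in [8, Lemma 1.7 and Theorem 1.8]. The use of the vector $(2,3)$ in Proposition 3.1 comes from [8, Theorem 3.5]. The congruence in Lemma 1.3 is of the "syntactic" kind familiar from automata theory, and in Proposition 2.3 it reduces to the congruence of [8, Theorem 1.8(b)]. The closing chain argument is the standard one, as in [8, Proposition 1.5].

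We write $\mathbb Z^+=\{0,1,2,\dots\}$ and $\mathbb N=\{1,2,\dots\}$. Monoids are commutative, and $x\le y$ means that $x+z=y$ for some $z$ in the monoid at hand. An element is an *order-unit* if every element lies below one of its multiples. A *cone* is a monoid in which $x+y=0$ forces $x=y=0$. A cone is *simple* if all its nonzero elements are order-units.

We consider the following laws, where $\mathbb P$ is a subset of $\mathbb N$:

- *cancellativity:* $x+z=y+z\Rightarrow x=y$;
- *separativity* [3]: $2x=x+y=2y\Rightarrow x=y$;
- *stable finiteness:* $x+z=z\Rightarrow x=0$;
- *$\mathbb P$-torsion-freeness:* $px=py\Rightarrow x=y$, for each $p\in\mathbb P$.

A monoid $M$ has *refinement* if, whenever $a_0+a_1=b_0+b_1$ in $M$, the system

$$\mathbf x_{i0}+\mathbf x_{i1}=a_i,\qquad \mathbf x_{0j}+\mathbf x_{1j}=b_j\qquad(i,j<2)\tag{R}$$

is solvable in $M$. It is *normally divisible* if, for all $a\in M$, $p\in\mathbb N$ and finite $X\subseteq M$, the following system in the unknown $\mathbf z$ is solvable in $M$:

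$$p\mathbf z=a,\qquad x+\mathbf z=y+\mathbf z\quad(\text{all }x,y\in X\text{ with }x+a=y+a).\tag{D}$$

## §1. Extending cones.

The first two definitions are those of [8].

**Definition 1.1.** Let $M$ be a submonoid of $N$. Then $N$ is a *unitary extension* of $M$ if

- $M$ is *cofinal*, that is, each element of $N$ lies below an element of $M$; and
- $a+z=b$, with $a,b\in M$ and $z\in N$, implies $z\in M$.

It is a *strong unitary extension* if, in addition, $mz\in M$ implies $z\in M$ for all $m\in\mathbb N$ and $z\in N$.

In a unitary extension, the preordering of $N$ restricts to that of $M$. Directly from the definition, both notions are transitive, and the union of a chain of (strong) unitary extensions of $M$ is again one.

**Definition 1.2.** Let $\mathbf C$ be a class of cones. A simple $M\in\mathbf C$ is *simply $\mathbf C$-unitarily closed* if it contains a solution of each finite system of monoid equations, with parameters in $M$, that is solvable in some simple unitary extension of $M$ lying in $\mathbf C$. Using strong unitary extensions instead defines *simply $\mathbf C$-strongly unitarily closed*.

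The next lemma attaches a graded monoid $Q$ to $M$ along its degree zero part. Two elements of the same degree are identified when they agree however they are completed to degree zero.

**Lemma 1.3.** *Let $M$ and $Q$ be monoids, and let $\delta$ be a homomorphism from $Q$ onto an abelian group $\Gamma$. Put $Q_0=\delta^{-1}\{0\}$, and let $f:Q_0\to M$ be a homomorphism. Then there are a unitary extension $N$ of $M$ and a homomorphism $g:Q\to N$ extending $f$, with $N=M+g[Q]$, such that the following hold.*

(a) *If $M$ is cancellative, separative or stably finite, then $N$ has the same property.*

(b) *If $\Gamma$ is torsion-free, then $N$ is a strong unitary extension of $M$, and it is $\mathbb P$-torsion-free whenever $M$ is.*

(c) *Suppose that $M$ is a simple cone, and that some $e\in Q_0$ with $f(e)\ne0$ lies below a multiple of each nonzero element of $Q$. Then $N$ is a simple cone.*

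**Proof.** On $M\times Q$, declare $(x,q)\sim(y,r)$ when $\delta(q)=\delta(r)$ and

$$x+f(q+s)=y+f(r+s)\qquad\text{for all }s\in Q\text{ with }\delta(s)=-\delta(q).\tag{1}$$

This is an equivalence relation. It is compatible with adding a pair $(z,q')$: apply (1) with $q'+s$ in place of $s$, then add $z$. Let $N$ be the quotient monoid, write $[x,q]$ for the class of $(x,q)$, and put $g(q)=[0,q]$. Call $\delta(q)$ the *degree* of $[x,q]$.

Taking $s=0$ in (1) shows that $x\mapsto[x,0]$ is injective, so we identify $M$ with its image. For $q\in Q_0$, additivity of $f$ gives $[x,q]=[x+f(q),0]$. Hence $g$ extends $f$, and *$M$ is exactly the set of elements of degree zero*.

Since $\delta$ is onto, each element of $N$ can be completed to degree zero, so $M$ is cofinal. If $a+\xi=b$ with $a,b\in M$, then $\xi$ has degree zero. Thus $N$ is a unitary extension of $M$. Moreover, (1) gives the following test for equality:

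$(*)$ *Elements $\xi,\eta\in N$ of the same degree are equal provided that $\xi+\zeta=\eta+\zeta$ for all $\zeta\in N$ of the opposite degree.*

(a) Suppose that $\xi+\theta=\eta+\theta$. Then $\xi$ and $\eta$ have the same degree, and by cofinality we may assume that $\theta\in M$. For $\zeta$ of the opposite degree, the elements $x=\xi+\zeta$ and $y=\eta+\zeta$ belong to $M$ and satisfy $x+\theta=y+\theta$. If $M$ is cancellative, then $x=y$, and $(*)$ gives $\xi=\eta$.

Likewise, $2\xi=\xi+\eta=2\eta$ forces equal degrees, and adding $2\zeta$ gives $2x=x+y=2y$ in $M$. So separativity passes to $N$. Finally, if $\xi+\theta=\theta$, then $\xi\in M$ and we may take $\theta\in M$. So stable finiteness passes to $N$.

(b) If $m\xi\in M$, then $\xi$ has degree zero. If $p\xi=p\eta$, then $\xi$ and $\eta$ have the same degree, and adding $p\zeta$ gives $px=py$ in $M$. We conclude by $(*)$ as before.

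(c) The element $u=f(e)$ is an order-unit of $M$, hence of $N$ by cofinality. Let $\xi=x+g(q)$ be nonzero. Then $x\neq0$ or $q\ne0$, and in either case $u\le m\xi$ for some $m\in\mathbb N$. So $\xi$ is an order-unit. If we had $\xi\le0$, then $u\le 0$ would hold in $N$, hence in $M$, which is impossible in a cone. So $N$ is a simple cone. ∎

## §2. Embedding simple cones.

To make a new element an order-unit, we must be able to subtract a fixed order-unit $u$ from one of its multiples. The following lemma gives an additive meaning to $\sum_l w_lc_l+tu$ for suitable *negative* values of $t$, without assuming cancellation.

**Lemma 2.1.** *Let $u,c_0,\dots,c_3$ be elements of a monoid $M$, and let $k\in\mathbb N$ satisfy $u\le kc_l$ for all $l<4$. Put*

$$S=\Bigl\{(w,t)\in(\mathbb Z^+)^4\times\mathbb Z:\ t+\sum_{l<4}\lfloor w_l/k\rfloor\ge0\Bigr\}.$$

*Then $S$ is a monoid, and there is a homomorphism $F:S\to M$ such that $F(w,t)=\sum_l w_lc_l+tu$ whenever $t\ge0$.*

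**Proof.** The set $S$ is closed under addition because $\lfloor x+y\rfloor\ge\lfloor x\rfloor+\lfloor y\rfloor$. Choose $z_l\in M$ with $kc_l=z_l+u$. For $(w,t)\in S$, write $w_l=kq_l+r_l$ with $0\le r_l<k$, and define

$$F(w,t)=\sum_{l<4}(r_lc_l+q_lz_l)+\Bigl(t+\sum_{l<4}q_l\Bigr)u.$$

All the coefficients are non-negative. Add the expressions for $F(w,t)$ and $F(w',t')$, and for each $l$ with $r_l+r'_l\ge k$, replace one block $kc_l$ by $z_l+u$. The result is the expression for $F(w+w',t+t')$, so $F$ is a homomorphism. When $t\ge0$, the equalities $q_lz_l+q_lu=kq_lc_l$ give the stated value. ∎

This allows us to solve a refinement problem in one step.

**Proposition 2.2.** *Let $M$ be a simple cone, and let $a_0+a_1=b_0+b_1$ in $M$. Then (R) is solvable in a simple cone $N$ that is a strong unitary extension of $M$ and satisfies each of the four laws of §0 that holds in $M$.*

**Proof.** If $a_0=0$, then $x_{0j}=0$, $x_{1j}=b_j$ is a solution in $M$. By symmetry, we may therefore assume that all four elements

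$$(c_0,c_1,c_2,c_3)=(a_0,a_1,b_0,b_1)$$

are nonzero. Fix a nonzero $u\in M$. By simplicity there is $k\in\mathbb N$ with $u\le kc_l$ for all $l<4$. Let $F:S\to M$ be given by Lemma 2.1, and put $n=8k+4$.

Write $|v|$ for the sum of the entries of a vector or matrix $v$. Define

$$Q=\{0\}\cup\bigl\{(v,t)\in(\mathbb Z^+)^{2\times2}\times\mathbb Z:\ |v|+nt>0\bigr\},$$

$$\delta(v,t)=v_{00}+v_{11}-v_{01}-v_{10}.$$

The pair $(v,t)$ stands for $\sum v_{ij}\mathbf x_{ij}+tu$. The set $Q$ is a monoid. It contains $(E_{ij},0)$ for each matrix unit $E_{ij}$, so $\delta$ maps $Q$ onto $\mathbb Z$.

To define $f$ on $Q_0=\delta^{-1}\{0\}$, we decompose matrices into rows and columns by means of the linear map

$$L(w)=\begin{pmatrix}w_0+w_2&w_0+w_3\\ w_1+w_2&w_1+w_3\end{pmatrix}\qquad(w\in\mathbb Z^4).$$

Note that $|L(w)|=2|w|$.

**Claim.** *Let $(v,t)\in Q_0$. Then $v=L(w)$ for some $w\in(\mathbb Z^+)^4$. For every such $w$ we have $(w,t)\in S$, and $F(w,t)$ does not depend on the choice of $w$.*

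**Proof of Claim.** Let $v_{i'j'}$ be a smallest entry of $v$. Put $w_i=v_{ij'}$ and $w_{2+j}=v_{i'j}-v_{i'j'}$ for $i,j<2$. Then $w\in(\mathbb Z^+)^4$, and $L(w)=v$ because $v_{00}+v_{11}=v_{01}+v_{10}$.

Next we show that

$$(y,t)\in S\quad\text{for every }y\in(\mathbb Z^+)^4\text{ with }2|y|\ge|v|-4.\tag{2}$$

This is clear if $t\ge0$. If $t=-s$ with $s\ge1$, then $2|y|>ns-4\ge8ks$. So some coordinate of $y$ exceeds $ks$, which proves (2). In particular, $(w,t)\in S$ for every non-negative solution $w$ of $L(w)=v$.

The kernel of $L$ is generated by $\alpha-\beta$, where $\alpha=(1,1,0,0)$ and $\beta=(0,0,1,1)$. Hence the non-negative solutions of $L(w)=v$ form an arithmetic progression with difference $\alpha-\beta$. Two consecutive ones can be written $y+\alpha$ and $y+\beta$, where $y\in(\mathbb Z^+)^4$ is their coordinatewise minimum. Then $2|y|=|v|-4$, so $(y,t)\in S$ by (2), and

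$$F(y+\alpha,t)=F(y,t)+a_0+a_1=F(y,t)+b_0+b_1=F(y+\beta,t).$$

This proves the Claim. ∎

We may thus define $f:Q_0\to M$ by $f(L(w),t)=F(w,t)$. It is a homomorphism because $L$ and $F$ are. The element $e=(0,1)$ belongs to $Q_0$, and $f(e)=u\ne0$. For every nonzero $q=(v,t)\in Q$ we have $(n+1)q-e\in Q$, since

$$(n+1)(|v|+nt)-n>0.$$

So all parts of Lemma 1.3 apply. They give a simple cone $N$ of the required kind and a homomorphism $g:Q\to N$ extending $f$.

Put $x_{ij}=g(E_{ij},0)$. The matrices $E_{i0}+E_{i1}$ and $E_{0j}+E_{1j}$ are the images under $L$ of the four unit vectors. Therefore

$$x_{i0}+x_{i1}=f(E_{i0}+E_{i1},0)=a_i,\qquad x_{0j}+x_{1j}=f(E_{0j}+E_{1j},0)=b_j.\qquad∎$$

**Proposition 2.3.** *Every system (D) over a simple cone $M$ is solvable in a simple cone $N$ that is a unitary extension of $M$, and that is cancellative, separative or stably finite whenever $M$ is.*

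**Proof.** If $a=0$, then $0$ is a solution in $M$. Otherwise apply Lemma 1.3 with

$$Q=\mathbb Z^+,\qquad\delta(q)=q\bmod p\ \in\mathbb Z/p\mathbb Z,\qquad f(mp)=ma,\qquad e=p.$$

The element $z=g(1)$ satisfies $pz=a$. Suppose that $x+a=y+a$ in $M$. Whenever $1+s\in Q_0$ with $s\in Q$, we have $f(1+s)=ma$ for some $m\ge1$, so $x+f(1+s)=y+f(1+s)$. By (1), $x+z=y+z$. ∎

The following statement contains the Main Theorem.

**Theorem 2.4.** *Let $\mathbf C$ be the class of cones satisfying a given selection, possibly empty, of the laws of cancellativity, separativity and stable finiteness.*

(a) *Every simply $\mathbf C$-unitarily closed cone has refinement and is normally divisible.*

(b) *Every simple $M\in\mathbf C$ has a unitary extension in $\mathbf C$ that is simple, has refinement and is normally divisible.*

**Proof.** (a) By Propositions 2.2 and 2.3, each system (R) or (D) over such a cone is solvable in a simple unitary extension in $\mathbf C$. Hence it is solvable in the cone itself.

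(b) The simple members of $\mathbf C$ are closed under unions of chains. List the systems (R) and (D) over $M$ as $(\Sigma_\gamma)_{\gamma<\kappa}$, and put $M_0=M$. By Propositions 2.2 and 2.3, we can choose a simple unitary extension $M_{\gamma+1}\in\mathbf C$ of $M_\gamma$ in which $\Sigma_\gamma$ is solvable. Take unions at limit ordinals. Then $M'=M_\kappa$ is a simple unitary extension of $M$ in $\mathbf C$, and it solves all the listed systems.

The union of the chain $M\subseteq M'\subseteq M''\subseteq\cdots$ is again a simple unitary extension of $M$ in $\mathbf C$. A system (R) or (D) over this union has its parameters in one term of the chain, and so has a solution in the next. ∎

A partially ordered abelian group is *simple* if it is directed and its positive cone is simple. It is a *Riesz group* if it is directed and its positive cone has refinement.

**Corollary 2.5** ([8, Corollary 2.8]). *Each simple partially ordered abelian group $A$ is an ordered subgroup of a simple Riesz group whose positive cone is divisible.*

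**Proof.** Apply Theorem 2.4(b) to the cancellative cone $A^+$, obtaining $N$. Let $B$ be the group of differences of $N$, with positive cone $N$. Then $A\subseteq B$, and unitarity gives $A\cap N=A^+$. ∎

## §3. Strong embeddings and the torsion-free case.

The extension in Proposition 2.3 is graded by a finite group, so Lemma 1.3(b) does not apply to it. However, our proof of refinement does not use that extension. We can therefore leave it out, or replace it by a weaker form of division. Following [8], call a monoid *quasi-divisible* if, for each of its elements $a$, it contains a solution of

$$2\mathbf x+3\mathbf y=a.\tag{QD}$$

**Proposition 3.1.** *The conclusion of Proposition 2.2 also holds for each equation (QD) over a simple cone.*

**Proof.** We may assume that $a\ne0$. Put

$$Q=\{0\}\cup\{(i,j)\in\mathbb Z^2:\ i+j>0\},\qquad\delta(i,j)=3i-2j,\qquad e=(2,3).$$

Since $\delta(1,1)=1$ and $\delta(1,2)=-1$, the map $\delta$ is onto $\mathbb Z$. We have $Q_0=\mathbb Z^+e$, and we define $f(me)=ma$. For each nonzero $q\in Q$ we have $6q-e\in Q$. So all parts of Lemma 1.3 apply, and $2g(1,0)+3g(0,1)=f(e)=a$. ∎

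**Theorem 3.2.** *Let $\mathbf C$ be the class of cones satisfying a given selection, possibly empty, of the four laws of §0.*

(a) *Every simply $\mathbf C$-strongly unitarily closed cone has refinement and is quasi-divisible.*

(b) *Every simple member of $\mathbf C$ has a strong unitary extension in $\mathbf C$ that is simple, has refinement and is quasi-divisible.*

**Proof.** Repeat the proof of Theorem 2.4 with strong unitary extensions, using (QD) and Proposition 3.1 in place of (D) and Proposition 2.3. ∎

**Remark 3.3.** Theorem 3.2 contains [8, Theorem 3.9, Corollaries 3.10 and 3.11], which assume $\mathbb P$-torsion-freeness with $\mathbb P\not\subseteq\{1\}$. That assumption is unnecessary here. It could also be removed by combining the methods of [8] with [7, Theorem 3.4].

The remaining two parts of Goodearl's question follow.

**Corollary 3.4** ([8, Corollaries 3.12 and 2.9]). *Let $A$ be a simple partially ordered abelian group.*

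(a) *$A$ is an ordered subgroup of a simple Riesz group $B$ such that $B^+$ is quasi-divisible and $B/A$ is torsion-free. In particular, $B$ is $\mathbb P$-torsion-free if $A$ is.*

(b) *Suppose that $A$ is unperforated, that is, $mx\ge0$ with $m\in\mathbb N$ implies $x\ge0$. Then $A$ is an ordered subgroup of a simple, divisible, unperforated Riesz group.*

**Proof.** (a) Construct $N$ and $B$ as in Corollary 2.5, using Theorem 3.2(b). By cofinality, every coset of $A$ in $B$ contains some $z\in N$. If $mz\in A$ with $m\in\mathbb N$, then $mz\in A\cap N=A^+$, and strong unitarity gives $z\in A^+$.

(b) The group $A$ is torsion-free, hence so is the group $B$ of (a). Order $B\otimes\mathbb Q$ by the cone $\bigcup_{m\in\mathbb N}\frac1{m!}B^+$. This is an increasing union of simple refinement cones, so it is one itself. The resulting group is directed, divisible and unperforated. Its positive cone meets $A$ in $A^+$ because $A$ is unperforated. ∎

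**Final comments.** The same construction also proves the non-simple versions [8, Theorems 1.8, 1.9 and 3.5]. In Lemma 1.3, suppose that $M$ and $Q$ are cones and that $f^{-1}\{0\}=\{0\}$. Then $N$ is a cone: if $[x,q]+[y,r]=0$, then $q+r\in Q_0$ and $x+y+f(q+r)=0$, so $x,y,q,r$ all vanish.

This observation can replace Lemma 1.3(c). The data in Propositions 2.3 and 3.1 stay as they are. In Proposition 2.2 one keeps only the pairs with $t=0$ and sets $f(L(w),0)=\sum_l w_lc_l$, which requires neither $u$ nor $k$. Theorems 2.4 and 3.2 then hold with simplicity omitted throughout. Thus preserving simplicity costs only the extra coordinate $t$, together with Lemma 2.1 and the estimate (2).
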